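\documentclass[11pt]{iopart}

\usepackage{iopams}
\usepackage{hyperref}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\sIn}{\sigma_{\rm in}}
\newcommand{\sB}{\Delta\sigma_{\mathcal B}}
\newcommand{\sN}{\Delta\sigma_{\mathcal N}}

\begin{document}

\paper{Kerr Black Holes and Sharp Bounds on the Net Radiation Memory}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}

M\"adler and Winicour bounded the boost part of the gravitational
memory for a symmetric collision of two black holes. A detector
measures the net memory, which also contains a null part that depends
on the unknown radiation pattern. We find the exact range of the net
memory allowed by the nonlinear mass aspect equation, for any number of
Kerr black holes with arbitrary masses, spins and velocities. In each
direction the range is a disc of radius $2(E^2-M^2)/E$, where $E$ is the
total energy and $M$ is the final rest mass. With the area theorem,
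this adds a memory term to the Penrose inequality. For a two-body
merger we find the exact remnant mass above which no radiation pattern
or recoil can cancel the memory. For the symmetric collision we obtain
the best upper and lower bounds on the sky-averaged memory. When there
is one initial and one final body, exact solutions of Einstein's
equations with null dust show that the bounds in terms of $E$ and $M$
are optimal.

\end{abstract}

\section{Introduction}

A burst of gravitational waves leaves a permanent offset $\Delta\sigma$
in the radiation strain. One part of this memory, the boost memory
$\sB$, comes from the change in the momenta of the massive
bodies~\cite{zeld,brag}. The other part, the null memory $\sN$, comes
from the energy carried to future null infinity
${\mathcal I}^+$~\cite{christ,thorne,frauen}. The offset seen by a
detector is their sum.

M\"adler and Winicour~\cite{MW} treated the boost memory of a Kerr
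black hole by means of the Minkowski background of the ingoing
Kerr-Schild metric. They applied the result to two holes of mass $m$,
with velocities $\pm V$ along the $z$-axis, which merge into a hole
at rest with mass $M$ and dimensionless spin $j$. We call this the
symmetric collision. Its energy is $E=2m\Gamma$, with
$\Gamma=(1-V^2)^{-1/2}$, and its boost memory is $-\sIn$, where
\begin{equation}
  \sIn=\frac{2EV^2\sin^2\theta}{1-V^2\cos^2\theta}.
  \label{eq:sym}
\end{equation}
(See Sec.~\ref{sec:parts} for the normalisation.) From the Bondi mass
loss formula and the area theorem~\cite{hawk} they obtained
\begin{equation}
  \frac{M}{E}\,\sIn\le|\sB|\le
  \frac{M}{2m}\Big(1+\sqrt{1-j^2}\Big)^{1/2}\sIn .
  \label{eq:MW}
\end{equation}
The null memory was left undetermined.

The relation between the net memory, the asymptotic momenta and the
energy flux has since been developed in the nonlinear theory for
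coalescing binaries~\cite{ADK} and for general scattering~\cite{CGW}.
Values for the net memory have come from computing or modelling the
flux. Examples are numerical simulations~\cite{mitman},
post-Minkowskian expansions~\cite{bini}, an estimate for binaries in
terms of the radiated energy~\cite{garf} and a recent model of the
head-on collision~\cite{SC}. Here we ask what holds for every flux.
The crude bound $|\sN|\le4E_{\rm rad}$ can be read off from Thorne's
formula~\cite{thorne}. To our knowledge, the optimal bounds which take
account of momentum conservation, recoil and the final mass have not
been given. We obtain three results.

First, let $-\sIn$ be the contribution of the incoming bodies to the
boost memory, and let $M$ be the sum of the final rest masses. In the
centre-of-mass frame,
\begin{equation}
  |\Delta\sigma+\sIn|<\frac{2(E^2-M^2)}{E}
  \label{eq:main}
\end{equation}
for every radiating process and in every direction. Every complex value
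in this disc is allowed. For black holes of total initial area $A$, it
follows that
\begin{equation}
  E^2>\frac{A}{16\pi}+\frac{E}{2}\max|\Delta\sigma+\sIn| .
  \label{eq:penrose}
\end{equation}
For an initially bound system $\sIn=0$, so that these are bounds on the
observed memory itself.

Second, the null memory can cancel the boost memory over the whole sky,
but only if the remnant is light enough. For the merger of masses $m_1$
and $m_2$ with relative Lorentz factor $\gamma$, the exact threshold is
\begin{equation}
  M_*=\max_{y>0}h(y),\qquad
  h(y)=\frac{(m_1+m_2y^3)^4}
  {(m_1^2+2\gamma m_1m_2y^4+m_2^2y^8)^{3/2}} .
  \label{eq:Mstar}
\end{equation}
In particular, two equal Schwarzschild holes which merge from speeds
$V>(1-2^{-1/3})^{1/2}\approx0.454$ must leave a memory.

Third, we find the best bounds on the sky average of
$|\Delta\sigma|^2$ for a bound system and for the symmetric collision.

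The results rest on the mass aspect equation and on the standard form
of the initial and final states, which are stated in
Sec.~\ref{sec:aspect}. No weak field or slow motion approximation is
made. A bound is called sharp if it is the best that follows from these
premises. The three results are derived in
Secs.~\ref{sec:disc}--\ref{sec:sky}. In Sec.~\ref{sec:exact} we
construct exact spacetimes with prescribed memory, which establishes
sharpness in a stronger sense for one initial and one final body.

We set $G=c=1$. A direction on the sky is given by a unit vector $n^i$
or by angles $x^A=(\theta,\phi)$, and we write $x=\cos\theta$. As
in~\cite{MW}, the unit sphere metric $q_{AB}$ has the dyad
$q^A\partial_A=\partial_\theta+(i/\sin\theta)\partial_\phi$, with
Cartesian counterpart $Q^i$, where $Q_iQ^i=Q_in^i=0$ and
$Q_i\bar Q^i=2$. The associated spin-raising operator is $\eth$. The
average over the sphere is $\langle f\rangle$, and
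$\|f\|^2=\langle|f|^2\rangle$. For any 4-vector $p=(p^0,p^i)$ we put
$w_p=p^0-n_ip^i$. If $p$ is causal, $m_p$ denotes its mass.

\section{The mass aspect and its associated memory}
\label{sec:aspect}

\subsection{Initial and final states}

In a Bondi frame at ${\mathcal I}^+$, the mass aspect $\cM$ and the
strain $\sigma$ are defined by $g_{uu}=-1+2\cM/r+\dots$ and
\begin{equation}
  \sigma=\lim_{r\rightarrow\infty}\frac{1}{2r}q^Aq^Bg_{AB}
   =\lim_{r\rightarrow\infty}r(h_++ih_\times).
  \label{eq:strain}
\end{equation}
Einstein's equations give the exact relation~\cite{BS,ADK}
\begin{equation}
  \partial_u\cM=\frac14{\rm Re}\,\bar\eth^2\partial_u\sigma
  -\frac14|\partial_u\sigma|^2
  -4\pi\lim_{r\rightarrow\infty}r^2T_{uu},
  \label{eq:bondi}
\end{equation}
where we allow null matter radiation with $T_{uu}\ge0$. In its rest
frame, a Kerr black hole has a constant mass aspect equal to its mass,
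whatever its spin. A boost to 4-momentum $p$ turns this into
\begin{equation}
  \cM_p=\frac{m_p^4}{w_p^3}.
\end{equation}

We assume that $\sigma$ and $\cM$ converge uniformly to smooth limits
as $u\rightarrow\pm\infty$, and that the memory
$\Delta\sigma=\sigma|_{u=\infty}-\sigma|_{u=-\infty}$ is of electric
type, i.e. $\bar\eth^2\Delta\sigma$ is real. We also assume that the
limits of the mass aspect are
\begin{equation}
  \cM_-=\sum_I\cM_{p_I},\qquad \cM_+=\sum_J\cM_{P_J},
  \label{eq:ends}
\end{equation}
where the incoming bodies have momenta $p_I$ and masses $m_I$, and the
outgoing bodies have momenta $P_J$ and masses $M_J$. A bound system
counts as one body. These are the usual conditions for a
coalescence~\cite{ADK} or for scattering without incoming
radiation~\cite{CGW}. They express the superposition of widely
separated bodies which is also assumed in~\cite{MW}. We use the
centre-of-mass frame, $\sum p_I=(E,0)$, and set $M=\sum M_J$.

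Integration of (\ref{eq:bondi}) gives
\begin{equation}
  \frac14\bar\eth^2\Delta\sigma=\cM_+-\cM_-+F,\qquad F\ge0,
  \label{eq:balance}
\end{equation}
where $F/4\pi$ is the total energy radiated per unit solid angle. We
leave aside the case $F\equiv0$, which has no null memory. The radiated
4-momentum $R=\langle(1,n^i)F\rangle$ is then timelike.

\subsection{Boost and null memory}
\label{sec:parts}

The solution of (\ref{eq:balance}) is known~\cite{thorne,frauen,tolish}.
We derive it in the form that we need. Define
\begin{equation}
  S_p=\frac{2(Q_ip^i)^2}{w_p}.
  \label{eq:S}
\end{equation}
Since $|Q_ip^i|^2=(p^0)^2-(n_ip^i)^2-m_p^2$, its modulus is
\begin{equation}
  |S_p|=2(p^0+n_ip^i)-\frac{2m_p^2}{w_p}.
  \label{eq:modS}
\end{equation}
On axisymmetric fields $\psi$ and $S$ of spin weights 0 and 2,
\begin{equation}
  \eth^2\psi=(1-x^2)\partial_x^2\psi,\qquad
  \bar\eth^2S=\partial_x^2\big[(1-x^2)S\big].
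  \label{eq:axi}
\end{equation}
Take the polar axis along $p^i$ and use $w=w_p$ as the variable. Then
\begin{equation}
  \frac14\bar\eth^2S_p
  =\frac12\,\partial_w^2\frac{(w^2-2p^0w+m_p^2)^2}{w}
  =\cM_p-p^0-3n_ip^i .
  \label{eq:ethS}
\end{equation}
The left side has no $l\le1$ harmonics, so
$\langle(1,n^i)\cM_p\rangle=p$. The $l\le1$ part of (\ref{eq:balance})
is therefore
\begin{equation}
  \sum_Ip_I=\sum_JP_J+R .
  \label{eq:cons}
\end{equation}

As $p$ tends to a null vector $(1,n')$, $S_p$ converges boundedly
almost everywhere and $\cM_p$ tends to $4\pi$ times the delta function
at $n'$. It follows that
\begin{equation}
  \sN=\frac{1}{2\pi}\oint F(n')\,
  \frac{(Q_in'^i)^2}{1-n_in'^i}\,d\Omega'
  \label{eq:null}
\end{equation}
satisfies
\begin{equation}
  \frac14\bar\eth^2\sN=F-R^0-3n_iR^i .
  \label{eq:ethN}
\end{equation}
Because $\bar\eth^2$ has no kernel on spin-weight-2 fields,
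\begin{equation}
 \fl\quad \Delta\sigma=\sB+\sN,\qquad
  \sB=\sum_JS_{P_J}-\sIn,\qquad \sIn=\sum_IS_{p_I}.
  \label{eq:net}
\end{equation}
Comparison of (\ref{eq:ethS}) with (\ref{eq:ethN}) also shows that, for
timelike $k$, the flux $F=\cM_k$ carries momentum $k$ and has null
memory $S_k$. We shall use such fluxes as smooth beams.

The coefficient 2 in (\ref{eq:S}) is that of Braginsky and
Thorne~\cite{brag} in the normalisation (\ref{eq:strain}). The
coefficient printed in~\cite{MW} is 4. We have removed this common
factor in quoting (\ref{eq:sym}) and (\ref{eq:MW}).

\subsection{Admissible data}

We call $(p_I,P_J,F)$ admissible if $F\ge0$ is smooth and
(\ref{eq:cons}) holds. When $F>0$, equation (\ref{eq:bondi}) imposes no
further condition, even in vacuum. To see this, take smooth real
functions $\beta_0(u),\dots,\beta_5(u)$ with disjoint compact supports.
Let $\int\beta_0du=1$ and $\int\beta_0^2du=\epsilon$, and let
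$\int\beta_kdu=0$ and $\int\beta_k^2du=1$ for $k\ge1$. Let $Y_k$ be the
five spin-weight-2 harmonics with $l=2$, scaled so that
$\sum|Y_k|^2=1$. With $\Delta\sigma$ given by (\ref{eq:net}) and
$\epsilon$ small,
\begin{equation}
  \partial_u\sigma=\beta_0\Delta\sigma
  +\big(4F-\epsilon|\Delta\sigma|^2\big)^{1/2}\sum_{k=1}^5\beta_kY_k
\end{equation}
is a smooth news function with memory $\Delta\sigma$ and flux $F$. By
(\ref{eq:bondi}) it carries $\cM_-$ into $\cM_+$. Thus a bound is sharp
if it is approached by admissible data with $F>0$.

\section{The memory in a given direction}
\label{sec:disc}

\subsection{Known final momenta}

Fix the direction $n^i$ and all the momenta, so that $\sB$ and $R$ are
known. On the sphere of emission directions $n'^i$, introduce the
stereographic coordinate and positive measure
\begin{equation}
  \zeta=\frac{Q_in'^i}{1-n_in'^i},\qquad
  d\lambda=\frac{1}{4\pi}(1-n_in'^i)F(n')\,d\Omega' .
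\end{equation}
Since $|\zeta|^2=(1+n_in'^i)/(1-n_in'^i)$, the radiated momentum fixes
the moments
\begin{equation}
 \fl\quad \int d\lambda=w_R,\qquad \int\zeta\,d\lambda=Q_iR^i,\qquad
  \int|\zeta|^2d\lambda=R^0+n_iR^i .
\end{equation}
The null memory is the remaining second moment,
$\sN=2\int\zeta^2d\lambda$. Centring at the mean
$\zeta_0=Q_iR^i/w_R$ gives
\begin{equation}
 \fl\quad \sN-S_R=2\int(\zeta-\zeta_0)^2d\lambda,\qquad
  \int|\zeta-\zeta_0|^2d\lambda=\frac{m_R^2}{w_R}.
\end{equation}
Consequently
\begin{equation}
  |\Delta\sigma-\sB-S_R|<\frac{2m_R^2}{w_R}.
  \label{eq:disc}
\end{equation}
The inequality is strict because equality would confine $d\lambda$ to a
line in the $\zeta$-plane.

For the converse, consider the spacelike 2-plane of vectors $e$ which
are orthogonal to $R$ and satisfy $w_e=0$. The map $e\mapsto Q_ie^i$ is
an isometry of this plane onto the complex numbers. If the length $|e|$
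is less than $m_R$, the vectors $k_\pm=(R\pm e)/2$ are future timelike.
The positive flux
\begin{equation}
  F=\cM_{k_+}+\cM_{k_-}
  \label{eq:beams}
\end{equation}
then carries momentum $R$ and has
\begin{equation}
  \sN=S_{k_+}+S_{k_-}=S_R+\frac{2(Q_ie^i)^2}{w_R}.
\end{equation}
Thus {\it for given momenta, the range of the net memory in a given
direction is exactly the open disc (\ref{eq:disc})}. The centre of the
disc is obtained by treating all the radiation as one more massive body.

\subsection{Unknown recoil}

Now suppose that only $M$ is known about the final state. By
(\ref{eq:disc}), (\ref{eq:modS}) and (\ref{eq:cons}),
\begin{equation}
 \fl\quad |\Delta\sigma+\sIn|<\sum_J|S_{P_J}|+|S_R|+\frac{2m_R^2}{w_R}
  =2\Big(E-\sum_J\frac{M_J^2}{w_{P_J}}\Big).
  \label{eq:master}
\end{equation}
Since $\sum w_{P_J}=E-w_R<E$, the Cauchy-Schwarz inequality gives
$\sum M_J^2/w_{P_J}\ge M^2/E$. This proves (\ref{eq:main}).

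Conversely, let $0<M<E$ and let a single remnant recoil directly away
from the observer with rapidity $0\le\eta<\ln(E/M)$. Then
\begin{equation}
  w_R=E-Me^{\eta},\qquad m_R^2=(E-Me^{\eta})(E-Me^{-\eta}),
\end{equation}
so $R$ is future timelike, and $S_P=S_R=0$ in the direction $n^i$. The
disc (\ref{eq:disc}) has centre $-\sIn$ and radius $2(E-Me^{-\eta})$.
This radius tends to $2(E^2-M^2)/E$ as $\eta\rightarrow\ln(E/M)$.
Thus {\it for a given initial state and final mass, the range of the
net memory in a given direction is exactly the open disc
(\ref{eq:main})}.

For the initial state (\ref{eq:sym}), with any recoil, this yields
\begin{equation}
 \fl\quad \frac2E\Big(M^2-\frac{4m^2}{1-V^2x^2}\Big)<|\Delta\sigma|
  <4E-\frac2E\Big(M^2+\frac{4m^2}{1-V^2x^2}\Big).
  \label{eq:twosided}
\end{equation}
The upper bound is sharp, and so is the lower bound wherever it is
non-negative. If the remnant is at rest, then $R=(E-M,0)$ and the range
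is
\begin{equation}
  |\Delta\sigma+\sIn|<2(E-M).
  \label{eq:rest}
\end{equation}

\subsection{Horizon area and spin}

Let $A$ be the area of an initial cross-section of the event horizon,
and put $M_A=(A/16\pi)^{1/2}$. For widely separated Kerr holes with
dimensionless spins $j_I$,
\begin{equation}
  M_A^2=\frac12\sum_Im_I^2\Big(1+\sqrt{1-j_I^2}\Big).
\end{equation}
Assume that the area theorem~\cite{hawk} applies and that the outgoing
bodies are Kerr holes with spins $j'_J$. Then
\begin{equation}
  M_A^2\le\frac12\sum_JM_J^2\Big(1+\sqrt{1-j_J'^2}\Big)\le M^2 .
  \label{eq:area}
\end{equation}
Substitution in (\ref{eq:main}) proves (\ref{eq:penrose}), for any
number of initial and final holes. Without its last term,
(\ref{eq:penrose}) is the inequality that Penrose~\cite{penrose}
deduced from the same picture of the final state. For a single remnant
of known spin $j$, (\ref{eq:area}) allows $A/16\pi$ to be replaced by
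the larger quantity $A/[8\pi(1+\sqrt{1-j^2})]$.

\section{Cancellation of boost and null memory}
\label{sec:cancel}

The discs describe one direction at a time, and there are further
restrictions on the sky as a whole. By (\ref{eq:balance}),
$\Delta\sigma$ vanishes identically if and only if $F=\cM_--\cM_+$.
This flux automatically satisfies (\ref{eq:cons}). Cancellation is
therefore admissible precisely when
\begin{equation}
  \cM_+\le\cM_-\quad\mbox{in every direction}.
  \label{eq:dom}
\end{equation}
A failure of (\ref{eq:dom}) forces a definite amount of memory. For any
$C^2$ function $\psi\ge0$, multiplying (\ref{eq:balance}) by $\psi$ and
integrating by parts gives
\begin{equation}
  4\langle\psi(\cM_+-\cM_-)\rangle
  \le\langle\Delta\sigma\,\bar\eth^2\psi\rangle
  \le\|\eth^2\psi\|\,\|\Delta\sigma\| .
  \label{eq:dual}
\end{equation}

\subsection{The critical mass}

Consider two incoming bodies with 4-velocities $v_1\ne v_2$, moving
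along the $z$-axis. Let there be one remnant, with mass $M$ and
arbitrary 4-velocity $v$. Write $w_I=w_{v_I}$ and $\xi=M^{-1/3}v$, so
that $\cM_+=w_\xi^{-3}$. Condition (\ref{eq:dom}) becomes
\begin{equation}
  w_\xi\ge g(x):=\big(m_1w_1^{-3}+m_2w_2^{-3}\big)^{-1/3}.
  \label{eq:xi}
\end{equation}
We seek the largest value of $M=m_\xi^{-3}$ compatible with it.

The function $g$ is concave, since it is a multiple of a power mean,
with exponent $-3$, of two positive affine functions of $x$. By
homogeneity, its tangent line at $x_0$ is $w_{\xi_0}$, where
\begin{equation}
  \xi_0=g^4\big(m_1w_1^{-4}v_1+m_2w_2^{-4}v_2\big)\Big|_{x=x_0}.
\end{equation}
Each such $\xi_0$ satisfies (\ref{eq:xi}). With $y=w_1/w_2$ evaluated
at $x_0$, we have
\begin{equation}
 \fl\quad m_{\xi_0}^2=\Big(\frac{g}{w_1}\Big)^8
  (m_1^2+2\gamma m_1m_2y^4+m_2^2y^8),\qquad
  \Big(\frac{w_1}{g}\Big)^3=m_1+m_2y^3 .
\end{equation}
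The corresponding remnant mass is therefore the function $h(y)$ in
(\ref{eq:Mstar}).

No other recoil allows a larger mass. Let $\xi$ satisfy (\ref{eq:xi}),
and let $\xi_\perp\ge0$ be the size of its component transverse to the
axis. The minimum of $w_\xi$ over $\phi$ is the convex function
\begin{equation}
  c(x)=\xi^0-\xi^zx-\xi_\perp\sqrt{1-x^2}\ \ge\ g(x).
\end{equation}
Choose $x_0\in[-1,1]$ to minimise $c-g$. The convex function
$c-w_{\xi_0}$ has the same value and one-sided derivatives at $x_0$ as
$c-g$. It is therefore also smallest at $x_0$, and so is non-negative.
Hence $w_{\xi-\xi_0}\ge0$ in all directions, which means that
$\xi-\xi_0$ is future causal or zero. The reverse triangle inequality
gives $m_\xi\ge m_{\xi_0}$, i.e. $M\le h(y)$.

As $x_0$ runs over $[-1,1]$, $y$ covers the interval with endpoints
$\gamma\pm\sqrt{\gamma^2-1}$, which contains $[1/\gamma,\gamma]$. The
derivative $h'(y)$ has the sign of
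\begin{equation}
  m_1(1-\gamma y)+m_2y^4(\gamma-y).
  \label{eq:sign}
\end{equation}
This is positive for $y\le1/\gamma$ and negative for $y\ge\gamma$. The
maximum over $x_0$ thus equals the maximum $M_*$ over all $y>0$.

If $M<M_*$, the maximising recoil gives $\cM_+<\cM_-$, and hence a
positive flux with no net memory. If $M>M_*$, then (\ref{eq:dom}) fails
for each $v$. There is then a smooth $\psi\ge0$ which makes the left
side of (\ref{eq:dual}) positive and bounded away from zero on a
neighbourhood of $v$. The allowed velocities lie in the compact set
$v^0\le E/M$, so finitely many such $\psi$ suffice. The same functions
serve for all larger remnant masses.

Thus {\it the net memory can vanish identically when $M<M_*$, whereas
for $M>M_*$ the norm $\|\Delta\sigma\|$ has a positive lower bound
independent of the radiation pattern and the recoil}.

\subsection{The critical velocity}

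At fixed $y$, $h$ decreases strictly with $\gamma$, and it tends to zero
uniformly on compact subsets of $y>0$. Its limits at $y=0$ and
$y=\infty$ are $m_1$ and $m_2$. It follows that $M_*$ decreases
continuously and strictly, from $m_1+m_2$ at $\gamma=1$ to
$\max(m_1,m_2)$ as $\gamma\rightarrow\infty$.

The area theorem requires $M\ge M_A$, and $M_A<m_1+m_2$. If
$M_A>\max(m_1,m_2)$, there is therefore a unique $\gamma_c$ at which
$M_*=M_A$. {\it Every merger with $\gamma>\gamma_c$ has non-zero net
memory.} For $\gamma<\gamma_c$, a non-spinning remnant with $M_A<M<M_*$
is consistent with both the area theorem and complete cancellation. If
$M_A\le\max(m_1,m_2)$, such remnants exist for every $\gamma$.

For equal masses $\gamma=2\Gamma^2-1$, and (\ref{eq:sign}) factorises as
\begin{equation}
  m(1-y)y^2(t+1)\Big(t-\frac{1}{t+1}-\gamma\Big),\qquad t=y+\frac1y\ge2 .
\end{equation}
If $\gamma\le5/3$, i.e. $V\le1/2$, the maximum is at $y=1$ and
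$M_*=2m/\Gamma^3$. For two holes with equal masses and the same spin
magnitude $j_1$, the critical speed is then given by
\begin{equation}
  4(1-V_c^2)^3=1+\sqrt{1-j_1^2},\qquad j_1^2\le\frac{135}{256}.
  \label{eq:Vc}
\end{equation}
The restriction on $j_1$ is the condition $V_c\le1/2$. For larger spins
the threshold is determined by (\ref{eq:Mstar}). Setting $j_1=0$ gives
the value quoted in the introduction.

\section{The sky-averaged memory}
\label{sec:sky}

The mean square $\|\Delta\sigma\|^2$ measures the memory of a randomly
oriented source. It also equals $4\pi$ times the zero-frequency limit
of the energy spectrum $dE_{\rm rad}/d\omega$~\cite{smarr}.

\subsection{A bound system}

Let $\sIn=0$, and let there be one remnant with momentum $P$ and
rapidity $\eta$. Then $\langle M/w_P\rangle=\eta/\sinh\eta$ and
$\langle M^2/w_P^2\rangle=1$, so that (\ref{eq:master}) gives
\begin{equation}
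  \|\Delta\sigma\|^2<4\Big(E^2+M^2-\frac{2EM\eta}{\sinh\eta}\Big).
\end{equation}
The right side increases with $\eta$. Since $w_P<E$ in every direction,
$\eta<\ln(E/M)$. Thus
\begin{equation}
  \|\Delta\sigma\|^2<4\Big(E^2+M^2
  -\frac{4E^2M^2}{E^2-M^2}\ln\frac{E}{M}\Big).
  \label{eq:boundsky}
\end{equation}

To approach this value, take $F=\cM_R$. The spatial parts of $P$ and
$R$ are opposite, so $S_P$ and $S_R$ have the same phase and
\begin{equation}
  |\Delta\sigma|=2\Big(E-\frac{M^2}{w_P}-\frac{m_R^2}{w_R}\Big).
\end{equation}
As $\eta\rightarrow\ln(E/M)$, $\|m_R^2/w_R\|=m_R\rightarrow0$. Hence
(\ref{eq:boundsky}) is sharp. The limiting process is the emission of a
single null particle, whose memory was analysed in~\cite{tolish}.

\subsection{The symmetric collision: upper bound}

Here $\Delta\sigma=\sN-\sIn$ and $R=(E-M,0)$. No symmetry is imposed on
$F$. By (\ref{eq:sym}) and (\ref{eq:axi}), $\sIn=\eth^2\alpha$ with
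\begin{equation}
  \alpha=E\big[(1+Vx)\ln(1+Vx)+(1-Vx)\ln(1-Vx)\big].
\end{equation}
This function is non-negative and vanishes on the equator. With
$L=V^{-1}{\rm artanh}\,V$, integration gives
\begin{eqnarray}
  \langle\alpha\rangle&=&E\big[(1+V^2)L+\ln(1-V^2)-1\big],\\
  \|\sIn\|^2&=&2E^2\big[3-V^2-(1-V^2)(3+V^2)L\big].
\end{eqnarray}
The second expression is Smarr's result~\cite{smarr}, which omits the
null memory. From (\ref{eq:ethN}),
\begin{equation}
  \langle\sIn\sN\rangle=4\langle\alpha F\rangle-4(E-M)\langle\alpha\rangle
  \ge-4(E-M)\langle\alpha\rangle .
\end{equation}
Together with $|\sN|<2(E-M)$, from (\ref{eq:rest}), this yields
\begin{equation}
  \|\Delta\sigma\|^2<\|\sIn\|^2+8(E-M)\langle\alpha\rangle+4(E-M)^2 .
  \label{eq:upper}
\end{equation}

Now use the flux (\ref{eq:beams}), with $e$ a spatial vector in the
equatorial plane, and let $|e|\rightarrow E-M$. The flux concentrates
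on the equator, so $\langle\alpha F\rangle\rightarrow0$. The fields
$S_{k_\pm}$ have the same phase, so (\ref{eq:modS}) gives
$\|\sN\|\rightarrow2(E-M)$. Hence (\ref{eq:upper}) is sharp.

\subsection{The symmetric collision: lower bound}

The initial mass aspect is
\begin{equation}
  \cM_-=\frac{M_0(1+3V^2x^2)}{(1-V^2x^2)^3},\qquad
  M_0=\frac{2m}{\Gamma^3},
  \label{eq:Mminus}
\end{equation}
and $\cM_+=M$. If $M\le M_0$, then (\ref{eq:dom}) holds and the best
lower bound is zero. Suppose that $M_0<M<E$. Minimising
$\|\Delta\sigma\|$ subject to $F\ge0$ is an obstacle problem, which we
solve by finding the optimal $\psi$ in (\ref{eq:dual}).

For $0<b<1$ put
\begin{equation}
  B(x)=\frac{M_0}{(1-V^2b^2)(1-V^2x^2)}-M,
\end{equation}
and choose $b$ so that
\begin{equation}
  \int_0^b\frac{(b^2-x^2)B(x)}{(1-x^2)^2}\,dx=0 .
  \label{eq:b}
\end{equation}
Such a $b$ exists. The integral is negative for small $b$ because
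$M>M_0$. It diverges to $+\infty$ as $b\rightarrow1$ because $B$ tends
to $E-M>0$ as $x$ and $b$ tend to 1. Since $B$ increases on $[0,b]$,
(\ref{eq:b}) implies that it changes sign there exactly once, and that
$B(b)>0$.

Let $f=2(b^2-x^2)B$ for $|x|\le b$ and $f=0$ otherwise. Inside the belt
$|x|<b$, $f$ differs by a constant from $2Mx^2-2M_0x^2/(1-V^2x^2)$, so
that
\begin{equation}
  f''=4(M-\cM_-),\qquad |x|<b .
  \label{eq:fpp}
\end{equation}
Define $\sigma_*=f/(1-x^2)$, and let $\psi$ solve $\psi''=f/(1-x^2)^2$
with $\psi=0$ for $x\ge b$. By (\ref{eq:b}), $\psi'(0)=0$, so $\psi$ is
even. On $[0,b]$, $\psi'$ first decreases and then increases, and it
vanishes at both ends. Therefore $\psi'\le0$ there, and $\psi\ge0$.
Moreover $\eth^2\psi=\sigma_*$, and two integrations by parts give
\begin{equation}
  4\langle\psi(M-\cM_-)\rangle=\frac12\int_{-b}^b\psi f''dx
  =\frac12\int_{-b}^b\psi''f\,dx=\|\sigma_*\|^2 .
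\end{equation}
Substitution in (\ref{eq:dual}) leads to
\begin{equation}
  \|\Delta\sigma\|^2\ge\|\sigma_*\|^2
  =4\int_0^b\Big(\frac{b^2-x^2}{1-x^2}\Big)^2B(x)^2\,dx>0 .
  \label{eq:lower}
\end{equation}

To show sharpness, we compute the flux $F_*=f''/4+\cM_--M$ which
(\ref{eq:balance}) assigns to $\sigma_*$. By (\ref{eq:fpp}) it vanishes
inside the belt. Outside the belt it equals $\cM_--M$, which exceeds
$B(b)>0$ by (\ref{eq:Mminus}). The jumps in $f'$ contribute the positive
terms $bB(b)\delta(x\mp b)$. So $F_*$ is a positive measure, with
4-momentum $(E-M,0)$. Smoothing it with the heat kernel of the sphere
gives a smooth positive flux with the same 4-momentum. Smoothing for a
time $\epsilon$ multiplies each harmonic of the null memory by
$e^{-\epsilon l(l+1)}$. The net memory therefore converges in norm to
$\sigma_*$ as $\epsilon\rightarrow0$.

Thus {\it (\ref{eq:upper}) and (\ref{eq:lower}) are the best bounds on
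the sky-averaged net memory of the symmetric collision}. Every value
between them is allowed, because the admissible fluxes form a convex
set.

\section{Exact solutions with prescribed memory}
\label{sec:exact}

Consider admissible data with one initial body of mass $E$, one final
body of momentum $P$, and $F>0$. We realise these data by a
Robinson-Trautman metric
\begin{equation}
 \fl\quad -\Big(K-2r\,\partial_s\ln W-\frac{2\mu}{r}\Big)ds^2-2\,ds\,dr
  +\frac{r^2}{W^2}q_{AB}dx^Adx^B .
  \label{eq:RT}
\end{equation}
Here $W(s,x^A)>0$, $\mu=\mu(s)$, and $K$ is the Gaussian curvature of
$W^{-2}q_{AB}$. For any such $W$ and $\mu$, this metric solves
Einstein's equations with the null dust source
$T_{ab}=\nu r^{-2}s_{,a}s_{,b}$, where
\begin{equation}
  \frac{4\pi\nu}{W^3}=\frac14\bar\eth^2\eth^2W
  -\frac{|\eth^2W|^2}{4W}-\partial_s\Big(\frac{\mu}{W^3}\Big).
  \label{eq:nu}
\end{equation}
It is asymptotically flat, with Bondi time and news given by
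$\partial_su=W$ and $\partial_u\sigma=\eth^2W/W$. These facts are
standard~\cite{exact,DMG} and are written here in our normalisation.
They imply
\begin{equation}
  \Delta\sigma=\int\eth^2W\,ds .
  \label{eq:RTmem}
\end{equation}
The memory of the vacuum solutions is studied in~\cite{barnich}. The
case $\eth^2W=0$ is Kinnersley's rocket~\cite{kinn}, for which the
cancellation between the body and its exhaust was explained by
Damour~\cite{damour}. Our task is to obtain the prescribed memory while
keeping $\nu\ge0$.

Let $0<\delta\le1$. Choose a smooth non-decreasing function $\chi(\tau)$
equal to 0 for $\tau\le0$ and to 1 for $\tau\ge1$. Choose a smooth
non-increasing function $\kappa(\tau)$ equal to 1 for $\tau\le-1$ and
to $1/(1+\delta)$ for $\tau\ge2$, with $\kappa'<0$ on $[0,1]$. Set
\begin{equation}
 \fl\quad p(\tau)=(1-\chi)(E,0)+\chi(1+\delta)P,\qquad
  W_0=\frac{w_p}{m_p},\qquad \tilde F=F-\delta\,\cM_P .
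\end{equation}
The vector $p(\tau)$ is future timelike, $\eth^2W_0=0$ and
$m_pW_0^{-3}=\cM_p$. By (\ref{eq:cons}), the right side of
\begin{equation}
  \frac14\bar\eth^2\eth^2W_1=\partial_\tau\cM_p+\chi'\tilde F
  \label{eq:W1}
\end{equation}
has no $l\le1$ harmonics. This equation therefore has a unique smooth
real solution $W_1$ composed of $l\ge2$ harmonics, and $W_1$ vanishes
outside $0\le\tau\le1$. For small $\epsilon>0$ take
\begin{equation}
  \tau=\epsilon s,\qquad W=W_0+\epsilon W_1,\qquad \mu=\kappa\,m_p .
\end{equation}
Then $W>0$, and (\ref{eq:nu}) becomes
\begin{equation}
  \frac{4\pi\nu}{W^3}=\epsilon\Big[\chi'\tilde F
  +(1-\kappa)\partial_\tau\cM_p-\kappa'\cM_p\Big]+O(\epsilon^2).
\end{equation}
The remainder is uniform and vanishes outside $0\le\tau\le1$.

We have $0\le1-\kappa\le\delta$ and $|\partial_\tau\cM_p|\le C\chi'$,
with $C$ independent of $\delta$. Since $F>0$, we can fix $\delta$ so
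small that the first two terms in the bracket have a non-negative sum.
The third term is non-negative everywhere and has a positive minimum on
$0\le\tau\le1$. It dominates the remainder once $\epsilon$ is small
enough, and then $\nu\ge0$ everywhere.

For $\tau\le-1$, (\ref{eq:RT}) is the Schwarzschild metric of mass $E$.
This region includes past null infinity, so there is no incoming
radiation. For $\tau\ge2$ it is the Schwarzschild metric with momentum
$P$. Finally, (\ref{eq:RTmem}) and (\ref{eq:W1}) give
\begin{equation}
  \frac14\bar\eth^2\Delta\sigma=(1+\delta)\cM_P-E+\tilde F=\cM_P-E+F,
\end{equation}
with no error term. This is (\ref{eq:balance}) for the prescribed data.

Thus {\it all admissible data with one initial body, one final body and
$F>0$ belong to an exact solution which satisfies the dominant energy
condition}. In particular, when $\sIn=0$, exact solutions fill the disc
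(\ref{eq:main}) and come arbitrarily close to the bound
(\ref{eq:boundsky}).

\section{Discussion}
\label{sec:discuss}

We have determined how far the initial and final states of a collision
fix its net memory in a given direction. When all the momenta are known,
the radiative period can move the memory only within the disc
(\ref{eq:disc}). When only the initial Kerr black holes are known,
(\ref{eq:penrose}) still applies. For example, two Schwarzschild holes
of mass $m$ which start with negligible velocities at large separation
have $|\Delta\sigma|<2m$ in every direction, whatever their orbit and
recoil. Read in the other direction, (\ref{eq:main}) shows that a
memory measured along one line of sight from a bound system limits the
final mass by $M^2<E^2-E|\Delta\sigma|/2$.

Neither inequality in (\ref{eq:MW}) carries over to the net memory of
admissible data. Near the axis $\sIn$ tends to zero, while
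(\ref{eq:rest}) allows $|\Delta\sigma|$ to approach $2(E-M)$. Away from
the axis, (\ref{eq:rest}) allows values below $(M/E)\sIn$, because
$\sIn<2E$. The sharp replacements are (\ref{eq:twosided}) and
(\ref{eq:rest}) in a given direction, and (\ref{eq:upper}) and
(\ref{eq:lower}) on average. The initial spins do not appear in the
boost memory, but they enter the bounds on the net memory through the
horizon area. They enlarge the allowed disc and, by (\ref{eq:Vc}),
raise the speed above which memory is unavoidable.

Two limitations remain. The conditions (\ref{eq:ends}) on the initial
and final states have been assumed, and not derived from Cauchy data.
Also, the solutions of Sec.~\ref{sec:exact} describe the exterior of a
body which emits null dust. For vacuum collisions, sharpness has been
shown only for the mass aspect equation at ${\mathcal I}^+$, and actual
mergers may stay well inside the bounds. Any further improvement for
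such mergers must use information beyond that equation and the area
theorem.

\section*{References}

\begin{thebibliography}{99}

\bibitem{zeld} Zel'dovich Ya B and Polnarev A G 1974
{\it Sov. Astron.} {\bf 18} 17

\bibitem{brag} Braginsky V B and Thorne K S 1987
{\it Nature} {\bf 327} 123

\bibitem{christ} Christodoulou D 1991
{\it Phys. Rev. Lett.} {\bf 67} 1486

\bibitem{thorne} Thorne K S 1992
{\it Phys. Rev.} D {\bf 45} 520

\bibitem{frauen} Frauendiener J 1992
{\it Class. Quantum Grav.} {\bf 9} 1639

\bibitem{MW} M\"adler T and Winicour J 2018
Kerr black holes and nonlinear radiation memory, arXiv:1811.04711

\bibitem{hawk} Hawking S W 1971
{\it Phys. Rev. Lett.} {\bf 26} 1344

\bibitem{ADK} Ashtekar A, De Lorenzo T and Khera N 2019
Compact binary coalescences: constraints on waveforms, arXiv:1906.00913

\bibitem{CGW} Comp\`ere G, Gralla S E and Wei H 2023
An asymptotic framework for gravitational scattering, arXiv:2303.17124

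\bibitem{mitman} Mitman K {\it et al} 2020
Computation of displacement and spin gravitational memory in numerical
relativity, arXiv:2007.11562

\bibitem{bini} Bini D, Damour T, De Angelis S and Geralico A 2026
Radiated energy spectrum, radiated angular distribution and non-linear
memory from the one-loop gravitational bremsstrahlung waveform,
arXiv:2607.03879

\bibitem{garf} Garfinkle D 2016
A simple estimate of gravitational wave memory in binary black hole
systems, arXiv:1605.06687

\bibitem{SC} Sivrioglu N D and Caldwell R R 2026
Gravitational wave energy emitted in the head-on collision of two black
holes, arXiv:2606.10175

\bibitem{BS} M\"adler T and Winicour J 2016
Bondi-Sachs formalism {\it Scholarpedia} {\bf 11} 33528

\bibitem{tolish} Tolish A, Bieri L, Garfinkle D and Wald R M 2014
Examination of a simple example of gravitational wave memory,
arXiv:1405.6396

\bibitem{penrose} Penrose R 1973
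{\it Ann. N. Y. Acad. Sci.} {\bf 224} 125

\bibitem{smarr} Smarr L 1977
{\it Phys. Rev.} D {\bf 15} 2069

\bibitem{exact} Stephani H, Kramer D, MacCallum M, Hoenselaers C and
Herlt E 2003 {\it Exact Solutions of Einstein's Field Equations}
2nd edn (Cambridge: Cambridge University Press) ch~28

\bibitem{DMG} Dain S, Moreschi O M and Gleiser R J 1996
Photon rockets and the Robinson-Trautman geometries
{\it Class. Quantum Grav.} {\bf 13} 1155, arXiv:gr-qc/0203064

\bibitem{barnich} Barnich G and Seraj A 2026
Memory of Robinson-Trautman waves, preprint

\bibitem{kinn} Kinnersley W 1969
{\it Phys. Rev.} {\bf 186} 1335

\bibitem{damour} Damour T 1995
{\it Class. Quantum Grav.} {\bf 12} 725

\end{thebibliography}

\end{document}
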